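# The Decidability of Circumscription in Logics without Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

Circumscription makes a logic nonmonotonic by admitting only those models in which selected predicates are minimal. When the minimized and fixed predicates are unary, reasoning is known to be decidable for several description logics and a few fragments of first-order logic. We give a general answer for logics that cannot count, a class that includes all equality-free fragments of first-order and fixpoint logic. In such logics, circumscription can be replaced by statements about the sizes of Boolean combinations of unary predicates. Under mild closure conditions, circumscribed reasoning is decidable if and only if satisfiability is decidable when given unary predicates must be bounded or finite. We then solve the latter problem for guarded negation fixpoint logic, which lacks the finite model property. Circumscribed reasoning in this logic is Tower-complete, and it is elementary for every fixed number of minimized and fixed predicates. We also obtain decidability for the adjacent, fluted, triguarded, and Gödel fragments. For Maslov's class, which has the finite model property, circumscribed reasoning is undecidable.

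## 1. Introduction

Many statements in an ontology hold only by default. Circumscription (McCarthy, 1980) represents them with predicates that collect the exceptions, and reasons over the models in which these predicates are minimal. Other predicates may be held fixed during minimization or allowed to vary. Since this semantics quantifies over relations, a decidable logic need not stay decidable when it is circumscribed.

For description logics (DLs), Bonatti, Lutz, and Wolter (2009) found that the arity of the predicates matters. Minimizing or fixing roles leads to undecidability already in $\mathcal{ALC}$, whereas $\mathcal{ALCIO}$ and $\mathcal{ALCQO}$ remain decidable if only concept names are minimized and fixed. Their proofs need the finite model property, and they asked what happens without it. Decidability was later extended to DLs with inverse and functional roles (Bonatti, Faella, Lutz, Sauro, & Wolter, 2015) and to conjunctive queries (Lutz, Manière, & Nolte, 2023). Lutz and Manière (2024) established it for the guarded fragment and for two-variable logic with and without counting.

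These results leave two gaps. They do not say which property of a logic makes circumscription decidable. They also do not cover fixpoint logics, in which the finite model property fails because of recursion. In this paper, we close both gaps for logics that cannot count. Throughout, only unary predicates are minimized or fixed.

Our first contribution is a criterion. We call a logic *inflatable* if, in a model, every sufficiently large class of elements with the same unary properties can be enlarged at will. In such a logic, circumscription can be eliminated in favour of statements of the forms "at least $n$ elements" and "infinitely many elements" (Theorem 5). Under mild closure conditions, circumscribed reasoning is decidable exactly if *partially finite satisfiability* is (Theorem 6). In this problem, some unary predicates have bounded size, one must be finite, and the rest of the model is unrestricted.

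Our main contribution is a decision procedure for partially finite satisfiability in guarded negation fixpoint logic, GNFP (Bárány, ten Cate, & Segoufin, 2015). This logic contains guarded fixpoint logic, $\mathcal{ALCHIO}$ with fixpoints, disjunctive frontier-guarded existential rules, unions of conjunctive queries, and monadic Datalog. We conclude that circumscribed reasoning in GNFP is Tower-complete (Theorem 18), and so no harder than in the guarded fragment. To our knowledge, decidability was not known even for the first-order part of GNFP.

The difficulty is that making one predicate finite forces us to identify elements. This creates new matches of conjunctive subformulas, which may connect distant parts of the infinite remainder and destroy the well-foundedness that least fixpoints require. We characterize when the identifications are harmless by a condition on trees that is expressible in monadic second-order logic.

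Section 2 introduces the logics and reasoning tasks. Section 3 proves the criterion and gives a normal form for GNFP, and Section 4 contains the decision procedure. Section 5 treats first-order fragments and shows that the finite model property is not sufficient for decidability. Sections 6 and 7 discuss related work and open questions. Some proofs are placed in the appendices.

## 2. Logics and Circumscription

Signatures consist of constants and of predicates of any arity. Interpretations may be infinite. A *fact* of $\mathcal I$ is an expression $R(\bar d)$ with $\bar d\in R^{\mathcal I}$. We write LFP for first-order logic with equality and least fixpoints. Every satisfiable LFP sentence has a countable model (Grädel, 2002).

A *unary sentence* has the form $\forall x\,\gamma(x)$, $\exists x\,\gamma(x)$, or $\gamma(a)$, where $\gamma$ is a Boolean combination of unary predicates. A *logic* is a decidable set of LFP sentences that, up to computable equivalence, is closed under conjunction and renaming and contains the unary sentences. The form $\gamma(a)$ is required only if the logic has constants.

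A quantity is *elementary* if it is bounded by a tower of exponentials of fixed height. The class Tower allows running times that are towers of elementary height (Schmitz, 2016).

### 2.1 Guarded Negation and Fixpoints

A tuple is *guarded* if, after the values of constants are discarded, it has at most one element or all its elements occur in one fact. For a finite signature, this is expressed by a positive existential formula $\mathsf{gd}(\bar x)$. The formulas of GNFP are given by

$$\varphi ::= R(\bar t)\mid t=t'\mid X(\bar t)\mid \varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists x\,\varphi\mid \mathsf{gd}(\bar x)\wedge\neg\varphi\mid[\mu X\bar x.\,\mathsf{gd}(\bar x)\wedge\varphi](\bar t).$$

Terms are variables or constants. In the last two cases, $\bar x$ contains all free individual variables of $\varphi$. In the last case, $X$ occurs only positively in $\varphi$.

Formulas with at most one free variable can be negated freely. In particular, DL concepts without number restrictions translate into GNFP, and GNFP sentences are closed under negation.

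### 2.2 Circumscribed Sentences

We use the prioritized semantics of Bonatti et al. (2009).

**Definition 1 (Circumscription)** A *pattern* $\mathsf{CP}=(\prec,M,F)$ consists of disjoint finite sets $M$ and $F$ of unary predicates and a strict partial order $\prec$ on $M$. We write $\mathcal J<_{\mathsf{CP}}\mathcal I$ if

1. $\mathcal I$ and $\mathcal J$ agree on the domain, the constants, and the predicates in $F$;
2. for each $A\in M$ with $A^{\mathcal J}\not\subseteq A^{\mathcal I}$, some $B\prec A$ has $B^{\mathcal J}\subsetneq B^{\mathcal I}$;
3. some $A\in M$ has $A^{\mathcal J}\subsetneq A^{\mathcal I}$ and $B^{\mathcal J}=B^{\mathcal I}$ for all $B\prec A$.

The models of $\mathsf{Circ}_{\mathsf{CP}}(\varphi)$ are the $<_{\mathsf{CP}}$-minimal models of $\varphi$. △

**Definition 2 (Reasoning tasks)** Let $\mathcal L$ be a logic.

- *Circumscribed satisfiability* asks, given $\varphi,\psi\in\mathcal L$ and a pattern $\mathsf{CP}$, whether some model of $\mathsf{Circ}_{\mathsf{CP}}(\varphi)$ satisfies $\psi$.
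- *Partially finite satisfiability* takes a sentence $\varphi\in\mathcal L$, finitely many *bounds* $\#A\le n$ on unary predicates, and a unary predicate $P$. It asks whether $\varphi$ has a model that respects the bounds and in which $P$ is finite. △

For GNFP, taking $\psi$ to be a negated sentence covers subsumption, instance checking, and query entailment.

To see why finiteness is relevant, let $C$ be the concept $\exists\mathsf{child}.\mathsf{Person}\sqcap\mu X.\forall\mathsf{child}^-.X$. It describes individuals who have a person as a child and have no infinite line of ancestors. Consider

$$\mathsf{Person}(a)\wedge\big(\mathsf{Ab}(a)\vee\forall x\,(\mathsf{Person}(x)\to C(x))\big),$$

with $\mathsf{Ab}$ minimized and $\mathsf{Person}$ fixed. The second disjunct can be made true by varying $\mathsf{child}$ exactly if there are infinitely many persons. In minimal models, $\mathsf{Ab}(a)$ therefore says that $\mathsf{Person}$ is finite.

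We now make precise what it means that a logic cannot count. Let $U$ be a finite set of unary predicates and constants that includes the constants of $\varphi$. The *type* of an element is the set of those members of $U$ that hold of it or name it. The *census* of an interpretation assigns to each type $t\subseteq U$ the cardinality of the set of elements of type $t$.

**Definition 3 (Inflatable logic)** Let $k\ge1$. The sentence $\varphi$ is *$k$-inflatable* for $U$ if the censuses of its models are closed under raising entries that are at least $k$ to arbitrary larger cardinals. A logic is *inflatable* if such a $k$ can always be computed from $\varphi$ and $U$. △

Every equality-free LFP sentence is 2-inflatable, because an unnamed element can be replaced by any number of indistinguishable copies. Lemma 8 shows that GNFP sentences are 2-inflatable too. In contrast, $\mathcal{ALCQI}$ can say that two concepts have the same size and is not inflatable.

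## 3. Basic Reductions

We first eliminate circumscription and derive the criterion. We then bring GNFP into the form used in Section 4.

### 3.1 Eliminating Circumscription

Let $\varphi$ be $k$-inflatable for $U$. For $n\ge k$, a *description of order $n$* assigns one of the following conditions to each type:

- exactly $j$ elements, for some $j\le n$;
- finitely many and at least $k$ elements;
- at least $k$ elements.

There are finitely many such descriptions. Hence there is a least $\beta(n)\ge n$ with the following property: if a description of order $n$ is met by a model of $\varphi$, then it is met by one in which each type declared finite has at most $\beta(n)$ elements.

Let $r$ be the number of types without constants. Put $n_0=k$, $n_{i+1}=\beta(n_i)$, and $m=n_{r+1}$. The *$m$-profile* of a census keeps the entries up to $m$ and records of the others only whether they are finite.

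**Lemma 4** *Whether a vector of cardinals is the census of a model of $\varphi$ depends only on its $m$-profile.*

**Proof.** Let $c$ be the census of a model, and let $c'$ have the same $m$-profile. At most $r$ entries of $c$ exceed 1. So for some $i\le r$, no entry lies in the interval $(n_i,n_{i+1}]$.

Describe the entries up to $n_i$ exactly, the other finite entries as "finite and at least $k$", and the infinite entries as "at least $k$". This description is met by a model in which the types declared finite have at most $n_{i+1}$ elements. These requirements are first-order, so the model can be taken countable. Its census agrees with $c'$ on the exactly described types. Every other entry is at least $k$ and at most the corresponding entry of $c'$. Inflating yields $c'$. ❏

Conditions on a census can be put to a procedure for partially finite satisfiability. Represent each constant $a$ by a fresh predicate $A_a$ with $A_a(a)$ and $\#A_a\le1$, and name each type by a fresh predicate. Then "at most $j$" is a bound, "at least $j$" is expressed by $j$ disjoint nonempty subsets, and "finite" is expressed by inclusion in $P$.

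Given such a procedure, we can compute $\beta$ by trying larger and larger bounds for each satisfiable description. We can also decide whether a profile is realized by a model of $\varphi$, since inflatability lets us replace "infinite" by "at least $k$".

**Theorem 5** *Let $\varphi$ be $k$-inflatable for some $U\supseteq M\cup F$. There are a number $m'$ and a set $\mathcal P$ of $m'$-profiles such that the models of $\mathsf{Circ}_{\mathsf{CP}}(\varphi)$ are exactly the models of $\varphi$ with profile in $\mathcal P$. In an inflatable logic with decidable partially finite satisfiability, $m'$ and $\mathcal P$ are computable.*

**Proof.** Let $\tau$ be the number of types and put $m'=\tau(m+1)$. For interpretations $\mathcal I$ and $\mathcal J$ on the same domain, let $x_{t,t'}$ count the elements that have type $t$ in $\mathcal I$ and type $t'$ in $\mathcal J$. Whether $\mathcal J<_{\mathsf{CP}}\mathcal I$ depends only on which $x_{t,t'}$ are nonzero. Call a matrix of cardinals *improving* if its nonzero entries satisfy this condition and its column sums form the census of a model of $\varphi$. A model of $\varphi$ is non-minimal exactly if its census is the vector of row sums of an improving matrix.

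Take an improving matrix and a new vector of row sums with the same $m'$-profile as the old one. We change each row as follows.

- If its sum is at most $m'$, keep it.
- If its sum is finite and exceeds $m'$, choose an entry above $m$. Cap the other entries at $m+1$, and adjust the chosen entry to obtain the new sum. It remains above $m$.
- If its sum is infinite, replace each infinite entry by the new sum.

The $m$-profiles of all entries, and hence of the column sums, are unchanged. By Lemma 4, the new matrix is improving. Thus minimality depends only on the $m'$-profile.

To compute $\mathcal P$, represent each profile by a vector over $\{0,\dots,m'+1,\aleph_0\}$ and inspect all matrices over this set. This suffices because finite entries in rows with infinite sum can be capped at $m+1$. ❏

In particular, over finite interpretations the circumscription of every equality-free first-order sentence is first-order definable.

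### 3.2 A Criterion for Decidability

**Theorem 6** *Let $\mathcal L$ be an inflatable logic. If partially finite satisfiability in $\mathcal L$ is decidable, then so is circumscribed satisfiability. The converse holds if $\mathcal L$ is effectively closed under disjunction and under relativization to unary predicates.*

**Proof.** Given $\varphi$, $\psi$, and $\mathsf{CP}$, let $U$ consist of $M\cup F$ and the constants of $\varphi\wedge\psi$. Compute $\mathcal P$ by Theorem 5, and test whether a profile in $\mathcal P$ is realized by a model of $\varphi\wedge\psi$. The converse generalizes the example of Section 2.2 and is proved in Appendix A. ❏

### 3.3 Rules and Challenges

The following normal form separates the requirements that create facts from those that forbid configurations of facts.

**Definition 7 (Specification)** A *specification* $\mathcal S$ has a finite signature without constants, a *start predicate*, a predicate $P$, and a natural number for each predicate, called its *priority*. It also has finitely many rules and challenges.

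- A *rule* has the form $R(\bar x)\to H_1\vee\dots\vee H_j$, where the variables $\bar x$ are distinct. Each $H_i$ is an equality between variables in $\bar x$, or a single atom whose variables outside $\bar x$ are existentially quantified.
- A *challenge* is a list of atoms $\alpha_0,\dots,\alpha_n$. The atom $\alpha_0$ is the *source*, and some of the other atoms, possibly none, are *targets*. A *match* is an assignment that turns all the atoms into facts.

Two players move on the facts of an interpretation. At a fact $f$, Refuter chooses a challenge and a match with source $f$. Verifier chooses a target, and the play continues at the corresponding fact. A player who cannot move loses. Verifier wins an infinite play if the largest priority seen infinitely often is even.

A *model* of $\mathcal S$ is an interpretation that contains a start fact, satisfies the rules, and in which Verifier wins from every fact. △

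The next lemma is proved in Appendix A.

**Lemma 8** *GNFP sentences are 2-inflatable. Moreover, from a GNFP sentence $\varphi$ and a unary predicate $P$ one can compute in elementary time a specification $\mathcal S$ such that, for every $n\in\mathbb N$, $\varphi$ has a model with $\#P\le n$ iff $\mathcal S$ has a model with at most $n$ $P$-facts.*

We use the standard signatures of parity games in the following form.

**Lemma 9** *In a model of $\mathcal S$, there are maps $\rho$ and $\theta$ from facts to ordinals such that*

1. *every match with source $f$ has a target fact $f'$ with $\rho(f')\le\theta(f)$;*
2. *in every infinite sequence of facts with $\rho(f_{i+1})\le\theta(f_i)$ for all $i$, the largest priority seen infinitely often is even.*

**Proof.** The signature theorem (Emerson & Jutla, 1991; Walukiewicz, 2002) assigns to each fact $f$ a tuple $\sigma(f)$ of ordinals, indexed by the odd priorities in decreasing order. If $f$ has priority $p$, every match with source $f$ has a target $f'$ such that $\sigma(f')$ is lexicographically at most $\sigma(f)$ on the indices $\ge p$, and strictly smaller if $p$ is odd.

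The tuples below a fixed bound are well-ordered, and those that may follow $f$ in this sense form an initial segment. Let $\theta(f)$ be its order type, and let $\rho(f')$ be the successor of the position of $\sigma(f')$. This gives Point 1. If a sequence violated Point 2 with the odd priority $p$, its signatures on the indices $\ge p$ would eventually never increase and would decrease infinitely often. ❏

Point 2 applies to all sequences of facts, whether or not they are plays.

## 4. The Complexity of Reasoning in Circumscribed GNFP

Fix a specification $\mathcal S$. We may assume that it has $D\ge2$ rules. Let $\ell\ge1$ bound the number of atoms in a challenge. We define a class of labelled trees that is nonempty exactly if $\mathcal S$ has a model with finitely many $P$-facts.

### 4.1 Definable Relations on Trees

*Nodes* are words over $\{1,\dots,D\}$, and $\varepsilon$ is the root. A *tree* labels all nodes with letters from a finite alphabet. It is *regular* if it has finitely many distinct subtrees. We repeatedly use the following observation, which is immediate by induction.

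$(*)$ If consecutive members of a sequence of words are comparable in the prefix order, then a shortest member is a prefix of all members.

By Rabin's theorems, formulas of monadic second-order logic (MSO) translate into nondeterministic parity tree automata, emptiness of these automata is decidable, and a nonempty automaton accepts a regular tree with no more subtrees than it has states (see Thomas, 1997). All MSO formulas below have length elementary in $\mathcal S$, and their number of quantifier alternations is bounded by an absolute constant. Their automata therefore have elementary size.

Let $\eta$ be a morphism from words to a finite monoid. It is *adapted* to a binary relation $Q$ on nodes if, whenever $s$ and $t$ have no nonempty common prefix, the truth of $Q(vs,vt)$ depends only on $\eta(v)$, $\eta(s)$, and $\eta(t)$. Factoring out the longest common prefix shows that then, for all $s$ and $t$,

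$$\eta(v)=\eta(v')\quad\text{implies}\quad Q(vs,vt)\Leftrightarrow Q(v's,v't).\tag{1}$$

The next three lemmas are proved in Appendix B. The first is known (Läuchli & Savioz, 1987).

**Lemma 10** *Any finitely many MSO-definable binary relations on a regular tree have a common adapted morphism $\eta$, with $\eta(s)=\eta(\varepsilon)$ only for $s=\varepsilon$. The size of the monoid is elementary in the number of subtrees and the total size of the automata.*

**Lemma 11** *Let $\eta$ be adapted to $Q$. There is a number $H$, elementary in $D$ and the size of the monoid, with the following property. If $H$ nodes are pairwise related by $Q$ or its converse, then there is an infinite sequence $z_1,z_2,\dots$ such that $Q(z_i,z_j)$ for all $i<j$, or $Q(z_j,z_i)$ for all $i<j$.*

The third lemma lets us store Verifier's choices in finitely many labels, although they depend on tuples of distant nodes.

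**Lemma 12** *From an MSO formula $Q(x_0,\dots,x_n)$ one can construct a finite alphabet $\Gamma$ and formulas $Q_1,\dots,Q_n$, over trees with additional labels from $\Gamma$, that imply $Q$ and have the following property. Take a tree and maps $\theta,\rho_1,\dots,\rho_n$ from its nodes to ordinals such that every tuple $\bar w$ in $Q$ has $\rho_i(w_i)\le\theta(w_0)$ for some $i$. Then there is a $\Gamma$-labelling under which*

- *every tuple in $Q$ satisfies some $Q_i$, and*
- *$Q_i(\bar w)$ implies $\rho_i(w_i)\le\theta(w_0)$.*

*The $Q_i$ have bounded alternation, and their size and that of $\Gamma$ are elementary in the size of an automaton for $Q$.*

### 4.2 Witness Trees

A *presentation* is a tree whose label at each node $w$ describes a fact $f_w$. The label gives a predicate and says, for each argument position, which of two cases applies:

- the argument is inherited from a specified position of the parent;
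- it is the $j$-th *red* or the $j$-th *blue* element *created* at $w$, where $j$ is at most the arity.

At the root, all arguments are created and red. The facts $f_w$ of a presentation $T$ form an interpretation $\mathcal I_T$. We speak of the arguments and the priority of $w$ to mean those of $f_w$. Red elements are the ones that will later be merged into a finite set. The definition of inheritance gives:

$(\dagger)$ An argument of $w$ that is created at $v$ is an argument of every node between $v$ and $w$.

Let $b_i(w)$ be the node at which the $i$-th argument of $w$ is created, if this argument exists and is blue. Otherwise, let $b_i(w)=\varepsilon$. Here $i$ ranges from 0 to the maximal arity, so $b_0$ is constantly $\varepsilon$. An *address* $\pi$ is a composition of at most $\ell$ of the maps $b_i$. The node $\pi(w)$ is always a prefix of $w$.

A *shape* consists of a challenge $\alpha_0,\dots,\alpha_n$, a partition of $\alpha_1,\dots,\alpha_n$ into *blocks*, and an address $\pi_i$ for each target $\alpha_i$. A variable of a block is *shared* if it also occurs outside the block, possibly in the source. A *split match* of the shape is a tuple of nodes $w_0,\dots,w_n$ such that

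- some assignment sends each $\alpha_i$ to $f_{w_i}$, and
- for each target $\alpha_i$, it sends every shared variable of the block of $\alpha_i$ to a red element or to an argument of $\pi_i(w_i)$.

Once there are only finitely many red elements, a block that is attached in this way at a given node has only finitely many possible interfaces to the rest of the match.

The split matches of each shape are MSO-definable. We apply Lemma 12 to each of these formulas, and from now on presentations also carry all the resulting additional labels. A split match $\bar w$ *selects* the target $\alpha_i$ if it satisfies $Q_i$. In that case there is a *step* $w_0\to_{\pi_i}w_i$, and its *pivot* is $\pi_i(w_i)$.

A *trace* is a nonempty finite sequence of consecutive steps. Its *priority* is the largest priority of a node at which one of its steps starts. It is *below* $v$ if $v$ is a prefix of all its pivots. It *ends in* the pair $(\pi,w)$ if its last step has the form $u\to_\pi w$. For an odd priority $p$, put

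$$(\pi,w)\Rightarrow_p(\pi',w')$$

if some trace of priority $p$ below $\pi(w)$ starts at $w$ and ends in $(\pi',w')$. In this case $\pi(w)$ is a prefix of $\pi'(w')$, so $\Rightarrow_p$ is transitive.

**Definition 13 (Witness tree)** A presentation $T$ is a *witness tree* if

1. $f_\varepsilon$ is a start fact, all arguments of $P$-facts are red, and $\mathcal I_T$ satisfies the rules;
2. every split match selects a target;
3. for every odd $p$, neither $\Rightarrow_p$ nor its converse has an infinite path, where paths may repeat pairs. △

These conditions are expressible in MSO with bounded alternation. Equality of arguments and the existence of traces are reachability properties. Condition 3 says that there is no nonempty set of pairs in which every member has a successor, and none in which every member has a predecessor. A set of pairs is coded by one set of nodes for each address.

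### 4.3 From Models to Witness Trees

**Lemma 14** *If $\mathcal S$ has a model with finitely many $P$-facts, then it has a witness tree.*

**Proof.** Let $\mathcal I$ be such a model, and fix a start fact. We unravel $\mathcal I$ into a presentation $T$, together with a homomorphism $h:\mathcal I_T\to\mathcal I$ that is injective on the arguments of each node.

The root copies the start fact. If the $d$-th rule applies to $h(f_w)$ and is satisfied there by a fact, the child $wd$ copies that fact. It inherits the arguments that occur in $h(f_w)$ and creates the others. In all other cases, $wd$ repeats $f_w$. An element is red if its image occurs in the chosen start fact or in a $P$-fact. Condition 1 holds, with equalities in rules preserved by injectivity. The red elements have only finitely many images.

Take $\rho$ and $\theta$ from Lemma 9, and write $\rho(w)$ and $\theta(w)$ for their values at $h(f_w)$. Let $B$ be a block that contains a target, and let $a$ assign elements of $\mathcal I$ to its shared variables. Define

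$$\lambda(B,a)=\sup_{a'}\ \min\{\rho(a'(\alpha))\mid \alpha\in B\text{ is a target}\},$$

where $a'$ ranges over the matches of $B$ in $\mathcal I$ that extend $a$. For a node $v$, let $V_v$ consist of all $\lambda(B,a)$ such that the values of $a$ are images of red elements or of arguments of $v$. Each $V_v$ is finite.

**Claim.** Every split match $\bar w$ has a target $\alpha_i$ and a value $\lambda\in V_{\pi_i(w_i)}$ with $\rho(w_i)\le\lambda\le\theta(w_0)$.

Apply $h$ to obtain a match in $\mathcal I$, and let $a_B$ be its restriction to the shared variables of $B$. Suppose that $\lambda(B,a_B)>\theta(w_0)$ for every block $B$ that contains a target. Then each of these blocks can be rematched, with its shared variables unchanged, so that all its targets have $\rho$-value above $\theta(w_0)$. The changes are independent and yield a match with the same source. This contradicts Point 1 of Lemma 9. Hence some block has $\lambda(B,a_B)\le\theta(w_0)$, and a target $\alpha_i$ of that block with least $\rho(w_i)$ proves the claim.

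For a given shape, let $\rho_i(w)$ be the least member of $V_{\pi_i(w)}$ that is at least $\rho(w)$. If there is none, or if $\alpha_i$ is not a target, let $\rho_i(w)$ exceed all values of $\theta$. By the claim, Lemma 12 applies. It provides labels such that Condition 2 holds and every step $w\to_\pi w'$ has a value $\lambda$ with

$$\lambda\in V_{\pi(w')}\quad\text{and}\quad\rho(w')\le\lambda\le\theta(w).\tag{2}$$

It remains to check Condition 3. Concatenating the traces along an infinite $\Rightarrow_p$-path would, by (2), contradict Point 2 of Lemma 9.

For the converse relation, suppose that $(\pi_{j+1},w_{j+1})\Rightarrow_p(\pi_j,w_j)$ for all $j\ge0$. Let $\lambda_j$ be the value of the last step of the trace that ends in $(\pi_j,w_j)$. All nodes $\pi_j(w_j)$ are prefixes of $\pi_0(w_0)$, so the $\lambda_j$ lie in a finite set. Choose $i<j$ with $\lambda_i=\lambda_j$. The traces from $w_j$ to $w_i$ combine into a trace of priority $p$ through nodes $w_j=u_0,\dots,u_s=w_i$. By (2),

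$$\rho(u_0)\le\lambda_j=\lambda_i\le\theta(u_{s-1}).$$

Repeating $u_0,\dots,u_{s-1}$ forever again contradicts Point 2 of Lemma 9. ❏

### 4.4 From Witness Trees to Models

If a witness tree exists, then there is a regular one, $T$, with elementarily many subtrees. We first assign finite ranks to its traces, and then merge its red elements in a way that respects these ranks.

The relation $\Rightarrow_p$ is transitive and, by Condition 3, irreflexive. A long $\Rightarrow_p$-path therefore contains many distinct, pairwise related pairs with the same address. Lemma 11 and Condition 3 give an elementary bound on the length of such paths. Let $\mathsf{ht}_p(\pi,w)$ be the length of a longest $\Rightarrow_p$-path from $(\pi,w)$.

For a priority $q$, let $A_{p,q}(v,w)$ be the maximum of $1+\mathsf{ht}_p(\pi',w')$ over all traces of priority $q$ below $v$ that start at $w$, where $(\pi',w')$ is the pair in which the trace ends. The maximum is 0 if there is no such trace. Then

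$$\mathsf{ht}_p(\pi,w)=A_{p,p}(\pi(w),w).\tag{3}$$

The values of $A_{p,q}$ are elementarily bounded, and each relation $A_{p,q}(v,w)\ge a$ is MSO-definable with bounded alternation. By Lemma 10, choose $\eta$ adapted to these relations, to the relations $\to_\pi$, and to the graphs of all addresses. Viewing labels as relations, we may also assume that $\eta(w)$ determines the label of $w$.

Write $w\equiv_v w'$ if $w=vs$ and $w'=vs'$ with $\eta(s)=\eta(s')$. Such nodes have the same priority, and

$$A_{p,q}(v',w)=A_{p,q}(v',w')\quad\text{for every prefix $v'$ of $v$.}\tag{4}$$

The *class* $\chi(w)$ of a node consists of $\eta(w)$ and, for each argument position $i$, the colour of that argument and the value $\eta(s_i)$, where $w=b_i(w)s_i$. The class of $wd$ is determined by $\chi(w)$ and $d$. Let $\mathcal I_T^\chi$ be obtained by replacing the predicate of each $f_w$ with a new predicate $R_{\chi(w)}$.

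Let $\Psi$ be the guarded sentence that asserts an $R_{\chi(\varepsilon)}$-fact and the finitely many implications

$$R_{\chi(w)}(\bar x)\to\exists\bar y\,R_{\chi(wd)}(\bar z).$$

Here $\bar z$ takes its inherited arguments from $\bar x$ and its created arguments from $\bar y$, as the label of $wd$ prescribes. Then $\mathcal I_T^\chi$ is a model of $\Psi$.

We use the following theorem of Bárány, Gottlob, and Otto (2014): *if a guarded sentence has a model in which a given union of Boolean conjunctive queries is false, then it has a finite such model, of size elementary in the sentence and the query.*

Let $K$ be $\ell$ times the number of addresses. Apply the theorem to $\Psi$ and the union of all conjunctive queries with at most $K$ atoms that are false in $\mathcal I_T^\chi$. We obtain a model $\mathcal B$ of $\Psi$ of elementary size in which every set of at most $K$ facts maps homomorphically into $\mathcal I_T^\chi$. Following the implications of $\Psi$ from the root also gives a homomorphism $h:\mathcal I_T^\chi\to\mathcal B$.

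Let $\mathcal J$ be the quotient of $\mathcal I_T$ that identifies red elements with the same image under $h$. Blue elements are left as they are. A node $w$ *represents* the image of $f_w$ in $\mathcal J$. The next lemma controls the matches that the quotient creates.

**Lemma 15** *Let the nodes $w_0,\dots,w_n$ represent the facts of a match of a challenge $\alpha_0,\dots,\alpha_n$ in $\mathcal J$. Then there are a target $\alpha_i$ and a step $u\to_\pi u'$ in $T$, with some pivot $v$, such that $u\equiv_v w_0$ and $u'\equiv_v w_i$.*

**Proof.** We read off a shape from the blue part of the match and then transfer the match to $T$.

A *connection* to $\alpha_i$, for $i\ge1$, is a sequence of atoms from $\alpha_0$ to $\alpha_i$, together with a common variable with blue value for each two consecutive atoms. Consider the nodes at which these values are created. Consecutive ones are prefixes of a common node $w_j$. By $(*)$, the shortest is a prefix of all of them, and hence of $w_0$ and $w_i$. Call it the *top* of the connection.

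Let $v_i$ be the longest top of a connection to $\alpha_i$, or $\varepsilon$ if there is no connection. Put $\alpha_i$ and $\alpha_j$ into the same block if $v_i=v_j$.

**Claim 1.** A blue value of a shared variable of the block of $\alpha_i$ is an argument of $v_i$.

We may assume that the variable occurs in $\alpha_i$ itself and in an atom $\alpha_j$ outside the block. Let its value be created at $c$. Both $c$ and $v_i$ are prefixes of $w_i$. By $(\dagger)$, it suffices to show that $c$ is not longer than $v_i$. Suppose that it is.

If $j=0$, the variable alone gives a connection to $\alpha_i$ with top $c$, contrary to the choice of $v_i$. Otherwise, $v_i$ and $v_j$ are distinct prefixes of $w_0$. If $v_j$ is the shorter one, we extend a best connection to $\alpha_i$ by the variable and reach $\alpha_j$ with top $v_i$, contrary to the choice of $v_j$. If $v_j$ is the longer one, we extend a best connection to $\alpha_j$ and reach $\alpha_i$ with a top longer than $v_i$. This is again a contradiction.

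**Claim 2.** There are addresses $\pi_i$ and $\pi_i'$ with $\pi_i(w_i)=v_i=\pi_i'(w_0)$.

If there is no connection, use $b_0$. Otherwise, take a best connection without repeated atoms; deleting a repetition cannot shorten the top. Let its values be $y_1,\dots,y_s$, created at $c_1,\dots,c_s$, where $s\le\ell$. One of the maps $b_j$ takes $w_0$ to $c_1$.

Suppose that we have reached $c_t$, that it is shortest among $c_1,\dots,c_t$, and that it is not the top. Let $t'>t$ be least such that $c_{t'}$ is shorter than $c_t$. By $(*)$, $c_t$ is a prefix of $c_{t'-1}$, and so of the node of the connection that contains both $y_{t'-1}$ and $y_{t'}$. By $(\dagger)$, $y_{t'}$ is an argument of $c_t$. Hence one of the maps $b_j$ takes $c_t$ to $c_{t'}$. At most $s$ applications reach the top. The argument for $w_i$ is symmetric, and Claim 2 follows.

Let $N$ be the set of all nodes $\pi(w_j)$, with $\pi$ an address and $j\le n$. It has at most $K$ members. The $h$-images of their facts therefore have a homomorphism $e$ into $\mathcal I_T^\chi$. For each $w\in N$, choose a node $g(w)$ of the same class whose arguments are the images under $e\circ h$ of the arguments of $w$. Elements that are identified in $\mathcal J$ have the same $h$-image, so $g(w_0),\dots,g(w_n)$ give a match in $\mathcal I_T$.

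Suppose that $w$ and $b_j(w)$ are in $N$. We show that $g(b_j(w))=b_j(g(w))$. If the $j$-th argument $y$ of $w$ is blue, it occupies a position of $b_j(w)$ that is marked as created and blue. The node $g(b_j(w))$ has the same label, so it creates $e(h(y))$, which is the $j$-th argument of $g(w)$. In the remaining case both sides are $\varepsilon$, because classes record colours and only the root has class $\chi(\varepsilon)$.

Classes also record the $\eta$-value of the word leading from $b_j(w)$ to $w$. Induction on $\pi$ thus gives, for all $j\le n$,

$$g(\pi(w_j))=\pi(g(w_j)),\qquad w_j=\pi(w_j)\,s,\qquad g(w_j)=g(\pi(w_j))\,s',\qquad\eta(s)=\eta(s'),\tag{5}$$

for suitable words $s$ and $s'$.

In particular, $\pi_i(g(w_i))=g(v_i)$. By Claim 1, the new match sends every shared variable of the block of $\alpha_i$ to a red element or to an argument of $g(v_i)$. So $g(w_0),\dots,g(w_n)$ is a split match for our blocks and the addresses $\pi_i$. By Condition 2, it selects some target $\alpha_i$. Put $v=v_i$.

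By Claim 2 and (5), we can write

$$w_0=vs,\qquad w_i=vt,\qquad g(w_0)=g(v)s',\qquad g(w_i)=g(v)t',$$

with $\eta(s)=\eta(s')$ and $\eta(t)=\eta(t')$. There is a step $g(v)s'\to_{\pi_i}g(v)t'$ with pivot $g(v)$, and $\eta(g(v))=\eta(v)$. Applying (1) to $\to_{\pi_i}$ and to the graph of $\pi_i$ yields a step $vs'\to_{\pi_i}vt'$ with pivot $v$. This is the required step. ❏

**Lemma 16** *$\mathcal J$ is a model of $\mathcal S$ with elementarily many $P$-facts.*

**Proof.** The interpretation $\mathcal J$ has no more red elements than $\mathcal B$ has elements, which bounds the number of $P$-facts. It contains a start fact. It satisfies the rules because each of its facts is the image of a fact of $\mathcal I_T$, rule bodies are single atoms with distinct variables, and rule heads are preserved by homomorphisms.

During a play, Verifier remembers a node that represents the current fact. When Refuter presents a match, she chooses representatives for its other facts and answers with the target given by Lemma 15. She is never stuck. An infinite play yields nodes $w_0,w_1,\dots$ and steps $u_i\to_{\pi_i}u_i'$ with pivots $v_i$ such that

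$$u_i\equiv_{v_i}w_i\qquad\text{and}\qquad u_i'\equiv_{v_i}w_{i+1}.$$

Suppose that the largest priority seen infinitely often is an odd number $p$. We may assume that no larger priority occurs.

The pivots $v_i$ and $v_{i+1}$ are both prefixes of $w_{i+1}$. Call $i$ a *stair* if $v_i$ is a prefix of all later pivots. Applying $(*)$ to the tails of the sequence shows that there are infinitely many stairs.

Let $i<j$ be stairs such that $p$ occurs among the priorities of $w_{i+1},\dots,w_j$. Put $a=A_{p,p}(v_j,w_{j+1})$. By (3) and (4), $a=\mathsf{ht}_p(\pi_j,u_j')$. For $i<l\le j$, let $q_l$ be the largest priority of $w_l,\dots,w_j$. We show by downward induction on $l$ that

$$A_{p,q_l}(v_i,w_l)\ge a+1.$$

For $l=j$, the step $u_j\to_{\pi_j}u_j'$ is a trace below $v_i$. It proves the inequality for $u_j$, and (4) transfers it to $w_j$. For $l<j$, the induction hypothesis and (4) give $A_{p,q_{l+1}}(v_i,u_l')\ge a+1$. Putting the step $u_l\to_{\pi_l}u_l'$ in front of a witnessing trace proves the inequality for $u_l$, and (4) transfers it to $w_l$.

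Since $q_{i+1}=p$, we obtain $A_{p,p}(v_i,w_{i+1})>A_{p,p}(v_j,w_{j+1})$. Repeating this along infinitely many stairs produces an infinite descending sequence of natural numbers. Hence Verifier wins. ❏

### 4.5 Upper and Lower Bounds

A bound $\#A\le n$ is expressed in GNFP by $\neg\exists x\,(A(x)\wedge\bigwedge_{i\le n}x\ne a_i)$, with fresh constants $a_i$. The existence of a witness tree is decidable in elementary time. Lemmas 8, 14, and 16 therefore give the following.

**Theorem 17** *Partially finite satisfiability in GNFP is decidable in elementary time. Every positive instance has a model that respects the bounds and in which the size of $P$ is elementary in the size of the instance.*

**Theorem 18** *Circumscribed satisfiability in GNFP is Tower-complete. For every constant $c$, its restriction to patterns with $\#(M\cup F)\le c$ is decidable in elementary time.*

**Proof.** By Lemma 8 and Theorem 17, the algorithm of Theorem 6 applies, and $\beta(n)$ is elementary in $n$ and the input size. The number $m$ results from $2^{\#(M\cup F)}+1$ applications of $\beta$. The whole computation takes time elementary in $m$ and the input size. It is thus bounded by a tower of height $O(2^{\#(M\cup F)})$ with the input size on top, which proves both upper bounds.

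Circumscribed consequence in the guarded fragment is Tower-hard (Lutz & Manière, 2024). Guarded sentences translate in polynomial time into equivalent GNFP sentences (Bárány et al., 2015), and Tower is closed under complement. ❏

## 5. Circumscription in First-Order Fragments

For first-order fragments with the finite model property, the criterion can often be verified syntactically.

Let $\varphi$ be an equality-free first-order sentence, and let $N$ be a finite subset of a model $\mathcal I$ that contains the values of all constants. The *grounding* $\varphi^N$ is built as follows.

1. Replace constants by their values.
2. Recursively replace $\exists x\,\psi$ by $\exists x\,\psi\vee\bigvee_{d\in N}\psi[d/x]$, and treat $\forall$ dually.
3. Replace variable-free atoms by their truth values in $\mathcal I$.
4. In all other atoms, delete the arguments from $N$, and record them and their positions in the predicate name.

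The sentence $\varphi^N$ describes the part of $\mathcal I$ outside $N$. Adding $N$ to any model of $\varphi^N$ gives a model of $\varphi$.

**Theorem 19** *Circumscribed satisfiability is decidable in every equality-free first-order logic that has the finite model property and is closed under grounding up to equivalence. This includes the equality-free adjacent, fluted, and triguarded fragments, and the equality-free Gödel class $\forall\forall\exists^*$ with constants.*

**Proof.** Let $\varphi$ have an infinite model that respects given bounds. Let $N$ consist of the values of the constants and the members of the bounded predicates. Then $\varphi^N$ is satisfiable together with $\forall x\,\neg A(x)$ for all bounded $A$. Take a finite model of this conjunction and add $N$. The result is a finite model of $\varphi$ that respects the bounds.

Thus satisfiability under bounds coincides with finite satisfiability under bounds, and hence with partially finite satisfiability. The first problem is co-recursively enumerable and the second is recursively enumerable. Theorem 6 applies.

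The listed fragments have the finite model property (Bednarczyk, Kojelis, & Pratt-Hartmann, 2023; Kieroński & Rudolph, 2021; Börger, Grädel, & Gurevich, 1997). We check closure under grounding.

In the adjacent fragment, which contains the fluted fragment, consecutive arguments of an atom are variables whose indices differ by at most 1. If two arguments become consecutive through grounding, all indices strictly between theirs have been grounded. Renumbering the remaining variables therefore restores adjacency.

In the triguarded fragment, guards remain guards, and no subformula gains free variables. In the Gödel class, grounding gives a conjunction of sentences with at most two universal quantifiers followed by an existential formula. Such a conjunction is equivalent to a $\forall\forall\exists^*$ sentence. ❏

The assumption on grounding cannot be dropped. Consider the equality-free sentences $\forall\bar x\exists\bar y\,\psi$, with $\psi$ quantifier-free, in which every atom contains a variable from $\bar y$. They belong to Maslov's class $\overline{\mathrm K}$, which is decidable and has the finite model property (Fiuk, Kieroński, & Michielini, 2024).

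**Theorem 20** *Circumscribed satisfiability is undecidable for these sentences, and hence for $\overline{\mathrm K}$, even with one minimized and one fixed predicate.*

**Proof.** Minimize $\mathsf{Ab}$ and fix $A$ in

$$\exists x\exists y\,\big(\mathsf{Ab}(x)\vee(A(x)\wedge B(x)\wedge A(y)\wedge\neg B(y))\big).$$

The minimal models with nonempty $\mathsf{Ab}$ are exactly the interpretations with $\#\mathsf{Ab}=1$ and $\#A\le1$.

Given any equality-free sentence $\forall\bar x\exists\bar y\,\psi$, obtain $\psi'$ by adding a new last argument $z$ to every atom. The sentence

$$\forall\bar x\exists\bar y\exists z\exists z'\,(A(z)\wedge\mathsf{Ab}(z')\wedge\psi')$$

has the required form. It holds in a minimal model iff the given sentence is satisfiable. Satisfiability of equality-free $\forall^*\exists^*$ sentences is undecidable (Börger et al., 1997). ❏

The same device turns unary predicates into nominals. Since the combination of fixpoints, inverse roles, counting, and nominals is undecidable (Bonatti & Peron, 2004), Theorem 18 cannot be extended to DLs with fixpoints, inverse roles, and number restrictions.

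## 6. Related Work

Table 1 lists the closest results on circumscription with unary minimized and fixed predicates.

| Reference | Logic | Result |
|---|---|---|
| Bonatti et al. (2009) | $\mathcal{ALCIO}$, $\mathcal{ALCQO}$ | satisfiability is $\mathrm{NExp}^{\mathrm{NP}}$-complete |
| Bonatti et al. (2015) | $\mathcal{ALCFI}$ | decidable |
| Lutz et al. (2023) | $\mathcal{ALCHIO}$ with conjunctive queries | decidable |
| Lutz & Manière (2024) | two-variable logic | satisfiability is $\mathrm{NExp}^{\mathrm{NP}}$-complete |
| Lutz & Manière (2024) | two-variable logic with counting | decidable |
| Lutz & Manière (2024) | guarded fragment with conjunctive queries | Tower-complete |

*Table 1: Earlier results.*

Reducing minimality to the cardinalities of types is the approach of Bonatti et al. (2015), and of Lutz and Manière (2024) for counting. The search for a gap in Lemma 4 follows the argument of Lutz and Manière for the guarded fragment. There it rests on a finite model construction, while here it needs only a decision procedure and allows infinite types. Computing an upward closed set from such a procedure is in the spirit of Valk and Jantzen (1985).

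Partially finite models were recently studied by Gogacz, Murlak, Przybyłko, Rogova, and Skrzypczak (2026), for query entailment in DLs. Finite satisfiability is the special case in which $P$ is the whole domain. It was decided for the two-way $\mu$-calculus by Bojańczyk (2002), for guarded fixpoint logic by Bárány and Bojańczyk (2012), and for GNFP by Bárány et al. (2015).

From Bojańczyk we take the idea that, on regular trees, excluding infinite traces in both directions gives finite ranks. In a partially finite model some infinite backward traces must be allowed, and pivots and split matches serve to tell which ones. The finite controllability theorem used in Section 4.4 builds on work of Rosati (2006). Stairs are a standard tool for pushdown games (Löding, Madhusudan, & Serre, 2004).

## 7. Conclusions and Perspectives

For logics that cannot count, the finite model property is neither necessary nor sufficient for circumscription to be decidable. Under mild closure conditions, what matters is whether one can reason about models with a bounded part and a finite part. GNFP admits such reasoning, with arbitrary nesting of fixpoints and conjunctive subformulas. Table 2 collects the results.

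| Logic | Finite model property | Circumscribed satisfiability |
|---|---|---|
| inflatable, closed under disjunction and relativization | either | decidable iff partially finite satisfiability is |
| GNFP, guarded fixpoint logic | no | Tower-complete |
| guarded negation first-order logic | yes | Tower-complete |
| GNFP with $\#(M\cup F)\le c$ | no | elementary |
| equality-free adjacent, fluted, triguarded, Gödel | yes | decidable |
| Maslov's class $\overline{\mathrm K}$ | yes | undecidable |

*Table 2: Summary of results.*

Several questions remain. We have not determined the exact complexity of partially finite satisfiability in GNFP; its finite and unrestricted counterparts are 2ExpTime-complete. For DLs with fixpoints, our Tower bound may be far from optimal. Finally, the criterion does not apply to logics that can compare cardinalities, and it would be interesting to find one that does.

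## Appendix A. Missing Proofs in Section 3

**Proof of the converse in Theorem 6.** Assume that circumscribed satisfiability is decidable. Given sentences $\chi_1,\dots,\chi_j$ and a set $F$ of unary predicates, circumscribe

$$\exists x\,\mathsf{Ab}(x)\vee\chi_1\vee\dots\vee\chi_j,$$

minimizing the fresh predicate $\mathsf{Ab}$ and fixing $F$. Then $\psi\wedge\exists x\,\mathsf{Ab}(x)$ holds in a minimal model iff $\psi$ has a model in which no $\chi_i$ can be made true by changing predicates outside $F$. We say that the $\chi_i$ are *forbidden*.

To impose $\#A\le n$, fix $A$ and forbid the sentence saying that $n+1$ fresh predicates are disjoint nonempty subsets of $A$. So satisfiability under bounds is decidable. If, in $\mathcal L$, satisfiability under bounds always implies finite satisfiability under the same bounds, we are done.

Otherwise, fix once and for all a sentence $\iota$ and bounds under which it has a countable model $\mathcal J$ but no finite model. We may assume that, for each of its constants $a$, it has a conjunct $A_a(a)$ with bound $\#A_a\le1$. Let $Z$ be the set of bounded predicates, and let $n_Z$ be the size of their union in $\mathcal J$.

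Take an instance of partially finite satisfiability, with sentence $\varphi$ and predicate $P$, and rename $\iota$ apart from it. Let $E$ be a fresh unary predicate. Add unary sentences and bounds to the instance which say that

- $E$ is nonempty and contains $P$ and all predicates in $Z$;
- $A_a(a)$ holds for each constant $a$ of $\iota$;
- each type $t\subseteq Z$ with $t\neq\emptyset$ has as many elements as in $\mathcal J$.

Also fix $E$ and $Z$, and forbid the relativization $\iota^E$.

If $E$ is finite, then $\iota^E$ cannot be made true, since that would give a finite model of $\iota$ under its bounds. If $E$ is infinite, it can be made true by inflating the type $\emptyset$ of $\mathcal J$ to the cardinality of $E$. So the forbidden sentence expresses that $E$ is finite. We can thus decide whether the original instance has a solution with at least $n_Z$ elements. Smaller interpretations are checked directly. ❏

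**Proof of Lemma 8.** We may assume that the signature contains a constant. Introduce a symbol $N$ for $\varphi$ itself, for each fixpoint, and for each negation and its scope. After multiplying out, each symbol has a definition of one of the forms

$$N(\bar x):=\neg N'(\bar x)\qquad\text{or}\qquad N(\bar x):=\bigvee_i\exists\bar y\,C_i.$$

Each $C_i$ is a conjunction of signature atoms, equalities, and *defined atoms* $N'(\bar t)$. Since negations and fixpoints are guarded, we may conjoin $\mathsf{gd}(\bar t)$ to each defined atom before multiplying out. The other conjuncts of $C_i$ then force $\bar t$ to be guarded.

The evaluation game of $\varphi$ has positions $N^+(\bar d)$ and $N^-(\bar d)$ for guarded $\bar d$. For a definition by negation, the play moves from $N^\pm(\bar d)$ to $N'^\mp(\bar d)$. For the other form, at $N^+(\bar d)$ Verifier chooses $i$ and values for $\bar y$ that satisfy the signature atoms and equalities of $C_i$. Refuter then chooses a defined atom, and the play continues there with sign $+$. At $N^-(\bar d)$ the roles are exchanged, and the play continues with sign $-$.

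Number the fixpoints so that outer ones have larger numbers. The $j$-th fixpoint has priority $2j+1$ with sign $+$ and $2j+2$ with sign $-$. All other priorities are 0. This is the usual LFP evaluation game with consecutive moves grouped (Grädel, 2007). Verifier wins from exactly one of $N^+(\bar d)$ and $N^-(\bar d)$, and she wins from $N_\varphi^+$ iff $\varphi$ holds. A single positional strategy wins from all her winning positions (Emerson & Jutla, 1991).

We first give a specification that uses constants and allows equalities in challenges. Its predicates are those of the signature, a unary predicate $\mathsf{Dom}$, the predicates $N^\pm$, and auxiliary predicates $W_{N,i}$. The start predicate is $N_\varphi^+$. The rules are:

1. $R(\bar x)\to\mathsf{Dom}(x_j)$ for all $R$ and $j$, and $N_\varphi^+\to\mathsf{Dom}(a)$ for all constants $a$;
2. $R(\bar x)\to N^+(\bar t)\vee N^-(\bar t)$, where $R$ is a signature predicate or $\mathsf{Dom}$, and $\bar t$ is any tuple over $\bar x$ and the constants;
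3. $N^\pm(\bar x)\to N'^\mp(\bar x)$ for each definition by negation;
4. for each other definition, $N^+(\bar x)\to\bigvee_i\exists\bar y\,W_{N,i}(\bar x,\bar y)$, and $W_{N,i}(\bar x,\bar y)\to\gamma$ for every conjunct $\gamma$ of $C_i$, with defined atoms signed $+$.

There are two kinds of challenges.

- For each rule in 3 or 4 and each signed atom or $W$-atom in its head, there is a two-atom challenge. The body is its source and the head atom is its target.
- For each $C_i$ in the definition of $N$ and each way of signing its defined atoms, there is a challenge consisting of the source $N^-(\bar x)$ and the signed $C_i$. Its targets are the atoms of $C_i$ that are signed $-$.

Given a model of $\varphi$, interpret $\mathsf{Dom}$ by the domain, the $N^\pm$ by Verifier's winning positions, and the $W_{N,i}$ by the choices of her positional strategy. The rules hold, and the same strategy answers the challenges. In a challenge of the second kind it chooses an atom whose negative position is winning, and such an atom must be signed $-$.

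Conversely, take a model of the specification and restrict it to $\mathsf{Dom}$. Verifier plays the evaluation game from $N_\varphi^+$ so that the current position is always a fact. Rules 3 and 4 provide her moves at negations and at positive positions. At a remaining negative position, Rule 2 provides a sign for each defined atom in Refuter's move. This gives a match of a challenge, and she answers with her winning strategy for the specification. The resulting plays are plays of the specification, up to $W$-facts of priority 0, so she wins. Thus the models of $\varphi$ are exactly the reducts of the models of the specification, restricted to $\mathsf{Dom}$.

For inflatability, include $U$ in the signature and expand a given model as above. A type with at least two elements contains an unnamed element $d$. For each desired new element $d'$ of this type, add all facts $f[d'/d]$, where $f$ is an original fact. Then $d'$ has the type of $d$. The rules still hold, because the substitution fixes the constants and can be applied to witnesses. Mapping each $d'$ back to its $d$ is a homomorphism, along which Verifier copies her strategy. So the enlarged interpretation satisfies $\varphi$.

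Finally, replace the constants by new variables $\bar z$, put $\bar z$ in front of the arguments of every atom, and remove equalities from challenges by identifying variables. This yields $\mathcal S$. A model of the earlier specification becomes one of $\mathcal S$ if the values of the constants are put in front of all facts. From a model of $\mathcal S$ with start fact $N_\varphi^+(\bar d)$, we return by keeping the facts that begin with $\bar d$ and deleting this prefix. Neither translation increases the number of $P$-facts. ❏

## Appendix B. Missing Proofs in Section 4

**Proof of Lemma 10.** By taking products, it suffices to treat one relation. Take an automaton for it that reads the two arguments as marks. Put $s\sim s'$ if, for every subtree $T'$ of the given tree, the following hold:

- $T'$ has the same subtree at $s$ and at $s'$;
- the same pairs of states occur at the root and the hole in accepting partial runs on the unmarked $T'$ with a hole at $s$ and with a hole at $s'$.

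This is a congruence of exponential index. Refine it by relating two words if both are empty, or if they have the same first letter and $\sim$-equivalent remainders. The result is again a congruence; let $\eta$ be its quotient map.

Let $s$ and $t$ have no nonempty common prefix. A run on the tree marked at $vs$ and $vt$ consists of a partial run with a hole at $v$, a transition at $v$, partial runs for the remainders of $s$ and $t$, and runs on subtrees that are marked at most at their roots. The possibilities for these pieces are determined by $\eta(v)$, $\eta(s)$, and $\eta(t)$. ❏

**Proof of Lemma 11.** Let $v_1$ be the longest common prefix of the given $H$ nodes. Some child of $v_1$ is a prefix of at least $(H-1)/D$ of them, and some given node $w_1$ does not extend this child. Continue with the nodes that do. For large $H$, this yields many given nodes $w_i=v_it_i$ such that, for $i<j$, we have $v_j=v_ie_{ij}$ with $e_{ij}$ nonempty, and $e_{ij}$ and $t_i$ have no nonempty common prefix.

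Colour each pair $i<j$ with $(\eta(e_{ij}),\eta(t_i))$. By Ramsey's theorem, an elementary $H$ gives four indices all of whose pairs have the same colour. Call them $1,2,3,4$, and put $e=e_{12}$ and $t=t_1$. Since $e_{13}=e_{12}e_{23}$, the value $\eta(e)$ is idempotent.

Let $z_i=v_1e^it$. For $1\le i<j$, splitting $z_i$ and $z_j$ at their longest common prefix gives the values $\eta(v_1e)$, $\eta(t)$, and $\eta(et)$. Splitting $w_2$ and $w_3$ gives the same values. Hence $Q$ treats every pair $(z_i,z_j)$ as it treats $(w_2,w_3)$, in both directions. ❏

**Proof of Lemma 12.** Take an automaton for $Q$ that reads a tuple as marks $0,\dots,n$. The *parts* at a node $v$ are the subtrees of its children and, unless $v$ is the root, the complement of the subtree of $v$.

For a placement of marks in a part, its *behaviour* consists of the set of these marks and a set of states. For a subtree, these are the states from which it is accepted. For the complement, they are the states that an accepting partial run can assign to $v$. Membership in $Q$ is determined by the label and marks at $v$ and the behaviours of the parts at $v$.

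Consider a part at $v$ and a behaviour with a nonempty set of marks that does not include 0. Its *value* is the supremum, over all placements in this part with this behaviour, of $\min_i\rho_i(w_i)$, where $i$ ranges over the marks placed. We treat each mark $i\ge1$ at $v$ itself as a further part, of value $\rho_i(v)$. The $\Gamma$-label of $v$ records the relative order of these finitely many values.

Given $\bar w\in Q$, walk through the tree from $w_0$. At each node, consider the parts that contain a mark other than 0, excluding the part from which the walk came. Choose one of least value. If it is a mark $i$ at the current node, stop with result $i$. Otherwise, move to the neighbouring node in that part. The walk follows a simple path towards a mark, so it stops.

Let $Q_i$ say that $Q$ holds and some such walk has result $i$. This is a condition on the labels and behaviours along the path from $w_0$ to $w_i$. Behaviours are Boolean combinations of statements that a partial run exists, which gives the claims on size and alternation.

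The first chosen value is at most $\theta(w_0)$. Otherwise, we could replace the placement in each part by one with the same behaviour in which all $\rho_i(w_i)$ exceed $\theta(w_0)$. The resulting tuple would be in $Q$, contrary to the hypothesis.

Chosen values never increase. When the walk enters a part of value $\lambda$, that part consists of the new node and the parts considered there, and these determine its behaviour. If all of them had value above $\lambda$, independent replacements would give a placement with the same behaviour and with minimum above $\lambda$. This contradicts the definition of $\lambda$. So a walk with result $i$ has $\rho_i(w_i)\le\theta(w_0)$. ❏
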